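\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\tR}{\tilde R}
\newcommand{\ta}{\tilde a}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\cN}{\mathcal N}

\title{\bf Optimal Microcausality Bounds on the Scale of New States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Microcausality bounds the Taylor coefficients of a non-dissipative dispersion relation in units of a radius of convergence. The optimal bounds are known for $\omega(k)$, whose radius $R$ may be set by a mere collision of two Goldstone poles. For $\omega^2(k)$, whose radius $\tR$ is the scale of new states, only necessary conditions were available. We show that $\omega^2$ is microcausal in a disc if and only if $\omega^2=a^2+b^2$, with $a,b$ real analytic and $(\Im a)^2+(\Im b)^2\le(\Im k)^2$. This reduces the optimal bound on any finite combination of coefficients to a finite-dimensional problem. We find in closed form the allowed region for the sound speed $c_s$ and the $k^4$ coefficient. At small $c_s$, a negative $k^4$ term requires new states at a parametrically lower scale than was known. All coefficients beyond $c_s^2$ are bounded in modulus by $8/\pi^2$, a sharp constant, and they vanish as $(1-c_s)^{2/3}$ uniformly in their order. We also obtain the smallest possible value of $R/\tR$ at each $c_s$, and the exact range of the $k^2$ coefficient of a gapped mode. Finally, we extend the characterisation to any number of mixing modes.
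\end{abstract}

\section{Introduction}

A superfluid, a solid or an inflating universe singles out a rest frame, and symmetry then no longer fixes the dispersion relation of its excitations. Local operators still commute at spacelike separation \cite{Dubovsky}. As a result, the poles of a retarded Green's function obey
\begin{equation}
\Im\omega(k)\le|\Im k| \label{mc}
\end{equation}
at complex momentum. Heller, Serantes, Spali\'nski and Withers turned this inequality into bounds on all the Taylor coefficients of a hydrodynamic mode \cite{HSSW1,HSSW2}, and its consequences for Goldstone bosons were examined in \cite{Hui}. For a non-dissipative $\omega(k)$ analytic in $|k|<R$, Creminelli, Mancini and McBlain \cite{CMM} showed that \eqref{mc} holds exactly when $k\pm\omega(k)$ are typically real. Pajer and Salehian \cite{PS} then recast this as a Markov moment problem and found the sharp bounds analytically.

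These optimal results stop at the first singularity of $\omega(k)$, which need not signal new physics. In a non-relativistic superfluid, the poles $\pm\omega$ collide at the inverse healing length, far below the mass of the radial mode. As stressed in \cite{CMM}, the scale of new states is instead the radius of convergence $\tR\ge R$ of
\begin{equation}
\omega^2(k)=m^2+\sum_{n\ge1}\tilde\alpha_{2n}k^{2n},\qquad \ta_{2n}\equiv\tilde\alpha_{2n}\tR^{2n-2}. \label{series}
\end{equation}
The condition \eqref{mc} is not linear in $\omega^2$. The best bounds so far follow from two linear relaxations of it \cite{CMM}. For $m=0$, $\ta_2=c_s^2$ and $n\ge2$ they read
\begin{equation}
-\min\big[(2n-1)(1-c_s^2),1\big]\le\ta_{2n}\le\min\big[\kappa_{2n-1}(1-c_s^2),1\big], \label{old}
\end{equation}
where $\kappa_j=-\min_\theta(\sin j\theta/\sin\theta)$. Finding the optimal bounds on $\omega^2$ was left open in \cite{CMM}. In this paper we solve that problem.

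In Section~\ref{sec:fact} we prove that $\omega^2$ is microcausal if and only if it is generated by a function on $[-1,1]$ with values in the complex unit disc. The dispersion relations covered by the optimal results of \cite{CMM,PS} are those generated by a real function. The additional component accounts for all possible collisions of the two poles.

Section~\ref{sec:a4} gives the exact allowed region in the $(c_s,\ta_4)$ plane. Section~\ref{sec:ratio} shows that microcausality also relates the two scales, and finds the minimum of $R/\tR$ at each $c_s$. Sections~\ref{sec:all} and~\ref{sec:cs1} treat all orders. After some checks and an application to inflation (Sections~\ref{sec:models} and~\ref{sec:cosmo}), we add a gap in Section~\ref{sec:mass} and an arbitrary number of modes in Section~\ref{sec:many}. Table~\ref{tab} compares the explicit results with earlier ones. The longer proofs are in the appendices.

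\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
 & Ref.~\cite{CMM} & This paper\\
\midrule
$\ta_4$ as $c_s\to0$ & $[-1,\,1]$ & $[-1.575\,c_s,\ 64/9\pi^2]$\\
$|\ta_{2n}|$, $n\ge2$ & $\le1$ & $\le8/\pi^2$\\
$\sup_{n\ge2}|\ta_{2n}|$ as $c_s\to1$ & $\le1$ & $O\big((1-c_s)^{2/3}\big)$\\
$R/\tR$ & $\to1$ as $c_s\to1$ & $\ge\rho(c_s)$, eq.~\eqref{rho}\\
$\ta_2$ with a gap & $[-\tfrac12-2m^2,\ 1+m^2]$ & $[-16m/3\pi,\ C(m)]$, eq.~\eqref{cg}\\
\bottomrule
\end{tabular}
\caption{Bounds in units $\tR=1$. The last column is sharp; in the third row this refers to the exponent.}
\label{tab}
\end{table}

\section{Microcausality bounds}

We adopt the assumptions of \cite{CMM}. The state is homogeneous and isotropic, loops and dissipation are neglected, and the poles stay on the physical sheet. Thus $W(k)\equiv\omega^2(k)$ is even and has real coefficients. As in that paper, $\tR$ is the radius of the largest disc in which $W$ is holomorphic and both roots obey \eqref{mc}, and $R$ is the corresponding radius for $\omega$. We set $\tR=1$ unless it is displayed.

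We call $W$ \emph{microcausal} if
\begin{equation}
\cN(W(k))\le(\Im k)^2\quad\text{for }|k|<1,\qquad \cN(w)\equiv\frac{|w|-\Re w}{2}=(\Im\sqrt w)^2 . \label{mc2}
\end{equation}
Since $\cN$ is convex, microcausal functions form a convex set. A bound is \emph{sharp} if it cannot be improved using \eqref{mc2}.

\subsection{Factorisation of $\omega^2(k)$}\label{sec:fact}

Let $\mathrm d\sigma=\frac2\pi\sqrt{1-x^2}\,\mathrm dx$ on $[-1,1]$. The Chebyshev polynomials $U_{n-1}(\cos\theta)=\sin n\theta/\sin\theta$ are an orthonormal basis for this probability measure. For a bounded function $h$, define
\begin{equation}
F_h(k)=\int\frac{k\,h(x)\ds}{1-2xk+k^2}=\frac12\int\frac{h(x)\ds}{z-x}=\sum_{n\ge1}h_nk^n,\qquad h_n=\int h\,U_{n-1}\ds, \label{F}
\end{equation}
with $z=(k+1/k)/2$. Following \cite{PS}, we call $h$ a profile. For real $h$,
\begin{equation}
\Im F_h(k)=\Im k\int h(x)\,\frac{1-|k|^2}{|1-2xk+k^2|^2}\ds . \label{poisson}
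\end{equation}
The weight multiplying $h$ is a probability measure, because $h=1$ gives $F_h=k$. The solution of the problem for $\omega(k)$ can be stated as follows.

\begin{lemma}[{\cite[Section 3]{PS}}]\label{lem}
Let $F$ be holomorphic in the unit disc, with real coefficients and $F(0)=0$. Then $|\Im F|\le|\Im k|$ if and only if $F=F_h$ with $-1\le h\le1$.
\end{lemma}

Our main result is its counterpart for $\omega^2(k)$.

\begin{theorem}[Factorisation]\label{thm:fact}
Let $W$ be even and holomorphic in the unit disc, with real coefficients and $W(0)=m^2$, $m\ge0$. Then $W$ is microcausal if and only if
\begin{equation}
W=F_u^2+(m+F_v)^2 \label{fact}
\end{equation}
for real profiles $u$ and $v$, with $u$ even, $v$ odd and $u^2+v^2\le1$.
\end{theorem}

Sufficiency holds for any number of squares. Let $\vec h$ take values in the unit ball of a real Euclidean space, and let $\vec f=\vec m+F_{\vec h}$ with $\vec m$ real. We have $|\vec f\cdot\vec f|\le|\Re\vec f|^2+|\Im\vec f|^2$ and $\Re(\vec f\cdot\vec f)=|\Re\vec f|^2-|\Im\vec f|^2$. Together with \eqref{poisson}, this gives
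\begin{equation}
\cN(\vec f\cdot\vec f)\le|\Im\vec f|^2\le(\Im k)^2 . \label{vec}
\end{equation}
Necessity is proved in Appendix~\ref{app:fact}.

In physical terms, $\pm\omega$ are the eigenvalues of the two-band Hamiltonian $F_u\tau_3+(m+F_v)\tau_1$, with $\tau_i$ the Pauli matrices. The free relativistic particle has $u=1$ and $v=0$. For $m=0$ and $v=0$ one recovers $\omega=\pm F_u$, the general odd solution of \cite{CMM,PS}.

By parity, $u_n$ vanishes for even $n$ and $v_n$ for odd $n$. The allowed coefficient sequences are therefore exactly
\begin{equation}
\ta_{2n}=\sum_{j=1}^{2n-1}\big(u_ju_{2n-j}+v_jv_{2n-j}\big)+2m\,v_{2n}. \label{coeff}
\end{equation}
Until Section~\ref{sec:mass} we take $m=0$, and we fix the sign of $u$ so that $u_1=c_s\ge0$. With $h=u+iv$, eq.~\eqref{fact} becomes
\begin{equation}
W=F_hF_{\bar h},\qquad |h|\le1,\qquad h(-x)=\overline{h(x)} . \label{complex}
\end{equation}

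\subsection{Bounds on the first correction}\label{sec:a4}

Given $c_s$, define $\psi\in[0,\pi)$ and $\beta\ge0$ by
\begin{align}
c_s&=1-\frac2\pi(\psi-\sin\psi), \label{psi}\\
c_s&=c(\beta)\equiv\int\frac{|x|\ds}{\sqrt{x^2+\beta^2}}=\frac2\pi\big[(1+\beta^2)\arccot\beta-\beta\big]. \label{beta}
\end{align}
Both right-hand sides are strictly decreasing, so the solutions are unique. As $c_s\to0$, $\beta$ diverges and $\beta c_s$ increases to $\int|x|\ds=4/3\pi$. At $c_s=0$ we use this limiting value.

\begin{theorem}[Exact region]\label{thm:a4}
A gapless microcausal $W$ with given $c_s\in[0,1]$ and $\ta_4$ exists if and only if $A_-(c_s)\le\ta_4\le A_+(c_s)$, where
\begin{equation}
A_-=-\frac4\pi\,c_s\sin\psi\,(1-\cos\psi),\qquad A_+=\frac8\pi\,\beta c_s-2\beta^2c_s^2 . \label{Apm}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{coeff}, $\ta_4=2c_su_3+v_2^2$, with $u_3=\int(4x^2-1)u\ds$ and $v_2=\int2xv\ds$.

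\emph{Lower bound.} The step profile $\eta(x)=\sgn(\cos^2\frac\psi2-x^2)$ has
\begin{equation}
\eta_1=c_s,\qquad \eta_3=-\frac2\pi\sin\psi\,(1-\cos\psi). \label{eta}
\end{equation}
Let $|u|\le1$ and $u_1=c_s$, and let $\phi$ be an integrable increasing function of $x^2$. Then $(u-\eta)\big[\phi(x)-\phi(\cos\frac\psi2)\big]\ge0$ pointwise, so
\begin{equation}
\int\phi\,u\ds\ge\int\phi\,\eta\ds . \label{bath}
\end{equation}
Taking $\phi=4x^2-1$ gives $u_3\ge\eta_3$, which is the lower edge of the region for $\omega(k)$ found in \cite{CMM,PS}. Hence $\ta_4\ge2c_s\eta_3=A_-$, with equality for $u=\eta$ and $v=0$.

\emph{Upper bound.} If $c_s=0$, then $\ta_4=v_2^2\le(8/3\pi)^2$, with equality for $u=0$ and $v=\sgn x$. If $c_s>0$, choose the sign of $v$ so that $\gamma\equiv v_2/2c_s\ge0$. The pointwise Cauchy--Schwarz inequality gives
\begin{equation}
\frac{u_3+c_s}{4}+c_s\gamma^2=\int(x^2u+\gamma xv)\ds\le S(\gamma)\equiv\int|x|\sqrt{x^2+\gamma^2}\ds . \label{CS}
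\end{equation}
The substitution $t=\sqrt{1-x^2}$ shows that $S(\gamma)=\frac14(1+\gamma^2)c(\gamma)+\gamma/\pi$. Differentiating under the integral gives $S'(\gamma)=\gamma c(\gamma)$. From \eqref{CS},
\begin{equation}
\ta_4\le8c_sS(\gamma)-2c_s^2-4c_s^2\gamma^2 .
\end{equation}
The derivative of the right-hand side is $8c_s\gamma\,[c(\gamma)-c_s]$. Its maximum is therefore at $\gamma=\beta$, where it equals $A_+$. Now consider
\begin{equation}
u+iv=\sgn(x)\,\frac{x+i\beta}{\sqrt{x^2+\beta^2}} . \label{hbeta}
\end{equation}
This profile has $u_1=c_s$ and $v_2=2\beta c_s$, and it saturates \eqref{CS}. It thus attains $A_+$. All intermediate values follow by convexity.
\end{proof}

At $c_s=0$ eq.~\eqref{psi} gives $\psi\simeq2.310$. The two ends of the region are
\begin{equation}
\begin{aligned}
c_s\to0:&\qquad A_-\simeq-1.575\,c_s,& A_+&\to\frac{64}{9\pi^2},\\
c_s\to1:&\qquad A_-\simeq-6(1-c_s),& A_+&\simeq2(1-c_s).
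\end{aligned}\label{ends}
\end{equation}
The first line differs parametrically from \eqref{old}, which allows $\ta_4=-1$ at arbitrarily small $c_s$.

Restoring units, a measurement of $c_s$ and $\tilde\alpha_4\ne0$ gives the optimal limit $\tR^2\le A_\pm/\tilde\alpha_4$, where $\pm$ is the sign of $\tilde\alpha_4$. For $\tilde\alpha_4<0$ the extremal $\omega=F_\eta$ is itself analytic. In that case, allowing the Goldstone poles to collide does not postpone the new states at all.

\subsection{The ratio of the two scales}\label{sec:ratio}

It was argued in \cite{CMM} that $R/\tR\to1$ as $c_s\to1$. We can now find the least value of this ratio at every sound speed.

\begin{theorem}[Ratio of the radii]\label{thm:ratio}
For a gapless microcausal $W$ with $0<c_s<1$, and $\beta$ given by \eqref{beta},
\begin{equation}
\frac R\tR\ge\rho(c_s)\equiv\sqrt{1+\beta^2}-\beta . \label{rho}
\end{equation}
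Equality holds for the profile \eqref{hbeta}.
\end{theorem}

\begin{proof}
It suffices to show that $W/k^2$ has no zero in $|k|<\rho$. Suppose $W(k_0)=0$ with $0<r=|k_0|<1$, and put $\gamma=(1/r-r)/2$. By \eqref{complex} we may assume $F_h(k_0)=0$, after conjugating $k_0$ if necessary. Note that $\int h\ds=c_s$.

If $k_0$ is imaginary, then $z_0=\pm i\gamma$ and $\int h\ds/(z_0-x)=0$. Therefore
\begin{equation}
c_s=\int h\,\frac{x}{x-z_0}\ds\le c(\gamma).
\end{equation}
Otherwise $-\bar k_0$ is a second zero, since $F_h(-\bar k)=-\overline{F_h(k)}$. The function $F_h/k$ equals $c_s$ at the origin. Its squared Hardy norm is $\sum|h_n|^2=\int|h|^2\ds\le1$, as in the sphere bound of \cite{PS}. Dividing by the two Blaschke factors preserves this norm, so $c_s\le r^2$. Evaluating \eqref{F} for the constant profile at $k=ir$ gives $\int\mathrm d\sigma/(x^2+\gamma^2)=2r/\gamma$, and hence
\begin{equation}
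c_s\le r^2=\int\frac{x^2\ds}{x^2+\gamma^2}\le c(\gamma).
\end{equation}
In both cases $\gamma\le\beta$, that is, $r\ge\rho$.

For the profile \eqref{hbeta}, write $x+i\beta=(z+i\beta)-(z-x)$ in \eqref{F}. The second term integrates to zero by parity, and one finds
\begin{equation}
W=(z^2+\beta^2)\left[\int_0^1\frac{x\ds}{\sqrt{x^2+\beta^2}\,(z^2-x^2)}\right]^2 .
\end{equation}
The integrand has a fixed sign at $z^2=-\beta^2$. So $W$ has simple zeros at $k=\pm i\rho$, which are branch points of $\omega$. The integral diverges as $k\to\pm i$, so $\tR=1$.
\end{proof}

The limits are $\rho\simeq\frac{3\pi}8c_s$ for $c_s\to0$ and $\rho\simeq1-\frac\pi4(1-c_s)$ for $c_s\to1$. A large hierarchy between the two scales thus requires a small sound speed. A related lower bound on the convergence radius of sound, for hydrodynamic models with finitely many fields and in terms of a relaxation time, appears in \cite{Serantes}.

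\subsection{Bounds at all orders}\label{sec:all}

The allowed set of $(\ta_2,\dots,\ta_{2N})$ is convex. It is also compact, being the image of a weakly compact set of profiles under \eqref{coeff}. It is therefore determined by the maxima $M(\lambda)$ of $\sum_n\lambda_n\ta_{2n}$ for $\lambda\in\mathbb R^N$.

Let $\Lambda$ be the $(2N-1)\times(2N-1)$ matrix with $\Lambda_{ij}=\lambda_n$ if $i+j=2n\le2N$, and zero otherwise. For $g\in L^2(\sigma)$ define
\begin{equation}
Q(g)=\sum_{i,j}\Lambda_{ij}\,g_i\bar g_j,\qquad (Tg)(x)=\sum_{i,j}\Lambda_{ij}\,U_{i-1}(x)\,g_j .
\end{equation}
By \eqref{complex}, $\sum_n\lambda_n\ta_{2n}=Q(h)$. We call a bounded function $w\ge0$ a \emph{majorant} if $Q(g)\le\int w|g|^2\ds$ for all $g$. This is a condition on matrices of fixed size: it is equivalent to
\begin{equation}
\Gamma_\epsilon^{-1}\succeq\Lambda\quad\text{for all }\epsilon>0,\qquad (\Gamma_\epsilon)_{ij}=\int\frac{U_{i-1}U_{j-1}}{w+\epsilon}\ds . \label{gram}
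\end{equation}

\begin{theorem}[All linear bounds]\label{thm:dual}
Let $q$ range over complex polynomials of degree at most $2N-2$ with $q(-x)=\overline{q(x)}$. Then
\begin{equation}
M(\lambda)=\min\Big\{\int|q|\ds\ :\ |q|\text{ is a majorant}\Big\}. \label{dual}
\end{equation}
If $M(\lambda)>0$, the maximising profiles are exactly the functions $h=q/|q|$ for which $q=Th$ and $|q|$ is a majorant.
\end{theorem}

The proof is in Appendix~\ref{app:all}. No limit of large truncation order is involved. Each trial polynomial gives a lower bound $Q(q/|q|)$ on $M(\lambda)$, each majorant gives an upper bound, and the two meet. The boundary profiles of Theorem~\ref{thm:a4} correspond to $q\propto\cos^2\frac\psi2-x^2$ and $q\propto x(x+i\beta)$.

For a single coefficient there is an explicit answer.

\begin{theorem}[Universal constant]\label{thm:univ}
Every gapless microcausal $W$ satisfies
\begin{equation}
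|\ta_{2n}|\le\frac8{\pi^2},\qquad n\ge2 . \label{univ}
\end{equation}
For each $n\ge2$, the value $-8/\pi^2$ is attained by $\omega=\frac2\pi(k^{-1}-k)\arctan k^n$. The largest allowed value of $\ta_{2n}$ is $64/9\pi^2$ for $n=2$, and $8/\pi^2-O(n^{-2})$ for large $n$.
\end{theorem}

This is also proved in Appendix~\ref{app:all}.

\subsection{$c_s\to1$ limit}\label{sec:cs1}

The $c_s$-dependent part of \eqref{old} grows with $n$. It therefore leaves open whether coefficients of high order can remain of order one as $c_s\to1$. They cannot.

\begin{theorem}[Uniform decay]\label{thm:unif}
For a gapless microcausal $W$ and all $n\ge2$, with $\psi$ given by \eqref{psi},
\begin{equation}
|\ta_{2n}|\le\frac{16}\pi\Big(1-\cos\frac\psi2\Big)+2(1-c_s). \label{unif}
\end{equation}
As $c_s\to1$ the right-hand side is asymptotic to $\frac2\pi[3\pi(1-c_s)]^{2/3}$. The exponent $2/3$ cannot be increased.
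\end{theorem}

\begin{proof}
Put $g=1-h$, so that $W=(k-F_g)(k-F_{\bar g})$. For $n\ge2$,
\begin{equation}
\ta_{2n}=-2\int(1-u)\,U_{2n-2}\ds+\sum_{i+j=2n}g_i\bar g_j . \label{split}
\end{equation}
The last sum is bounded in modulus by $\int|g|^2\ds\le2\int(1-u)\ds=2(1-c_s)$. In the first term, use $|U_{2n-2}|\le\phi\equiv(1-x^2)^{-1/2}$ and \eqref{bath}:
\begin{equation}
\int(1-u)\,\phi\ds\le\int(1-\eta)\,\phi\ds=\frac8\pi\Big(1-\cos\frac\psi2\Big).
\end{equation}
This proves \eqref{unif}. Since $\psi^3\simeq3\pi(1-c_s)$, the bound is asymptotic to $2\psi^2/\pi$.

Now take $h=\eta$, and choose $n$ so that $(2n-1)\psi\to4$ as $\psi\to0$. Then \eqref{split} gives
\begin{equation}
\ta_{2n}=-\frac{16}\pi\int_0^{\psi/2}\sin\theta\,\sin(2n-1)\theta\,\mathrm d\theta+O(\psi^3)\simeq-\frac{\sin2-2\cos2}{\pi}\,\psi^2 .
\end{equation}
This is about $87\%$ of the bound.
\end{proof}

At fixed $n$, by contrast, \eqref{old} becomes sharp at leading order in $1-c_s$. To see this, take $v=0$, and let $u=-1$ on a small symmetric neighbourhood of the maxima, or of the minima, of $U_{2n-2}$, with $u=1$ elsewhere. Then $|g_j|\le j(1-c_s)$, and the sum in \eqref{split} is of second order.

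\section{Models and checks of the bounds}\label{sec:models}

We compare with two models whose radii were computed in \cite{CMM}.

\paragraph{$U(1)$ superfluid.} In units of $\tR$, the Goldstone branch is
\begin{equation}
W=k^2+2(1-c_s^2)\big(1-\sqrt{1+k^2}\big),\qquad \ta_4=\frac{1-c_s^2}{4}.
\end{equation}
The ratio $\ta_4/A_+$ tends to $9\pi^2/256$ as $c_s\to0$ and to $1/4$ as $c_s\to1$. For $c_s<1/\sqrt2$ one has $R/\tR=2c_s\sqrt{1-c_s^2}$. At small $c_s$ this exceeds the minimum \eqref{rho} only by a factor $16/3\pi$.

\paragraph{Drude--Lorentz medium.} For dipoles that do not propagate, $W$ is the gapless root of $W^2-(1+k^2)W+c_s^2k^2=0$. Hence $\ta_4=-c_s^2(1-c_s^2)$. This negative coefficient vanishes as $c_s\to0$, as \eqref{ends} requires, and $\ta_4/A_-\to1/3$ as $c_s\to1$.

\section{Cosmological implications}\label{sec:cosmo}

Consider the EFT of Inflation \cite{Cheung} in the decoupling limit, well inside the horizon. Suppose the $k^4$ term comes from the operator $-\frac12\bar M^2(\partial_i^2\pi)^2/a^4$, which gives $\tilde\alpha_4=c_s^2\bar M^2/(2M_{\rm Pl}^2|\dot H|)$ \cite{CMM}. Theorem~\ref{thm:a4} then yields
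\begin{equation}
\frac{A_-(c_s)}{c_s^2}\le\frac{\bar M^2\tR^2}{2M_{\rm Pl}^2|\dot H|}\le\frac{A_+(c_s)}{c_s^2}.
\end{equation}
For $\bar M^2<0$ and $c_s\ll1$, the left-hand side is $-1.575/c_s$, whereas \eqref{old} gives $-1/c_s^2$. The upper limit on the scale of new states is lowered by a factor of about $1.25\sqrt{c_s}$. For a ghost condensate, $\omega^2=k^4/M_*^2+\dots$, the optimal limit is $\tR\le8M_*/3\pi$.

\section{Including mass terms}\label{sec:mass}

Theorem~\ref{thm:fact} and eq.~\eqref{coeff} already describe all gapped modes. The first non-trivial coefficient is now $c_g^2\equiv\ta_2$, which may be negative or larger than one.

\begin{theorem}[Gapped modes]\label{thm:gap}
For $m>0$, the allowed values of $c_g^2$ are exactly
\begin{equation}
-\frac{16m}{3\pi}\le c_g^2\le C(m)\equiv\max_{\gamma\ge0}\Big[2\int\sqrt{\gamma^2+4m^2x^2}\ds-\gamma^2\Big]. \label{cg}
\end{equation}
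Moreover, for all $n\ge2$,
\begin{equation}
|\ta_{2n}|\le\frac{4\sqrt2\,m}{\pi}\coth\frac{\pi m}{\sqrt2}. \label{gapn}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{coeff}, $c_g^2=u_1^2+4m\int xv\ds$. The minimum is $-4m\int|x|\ds$, reached at $u=0$ and $v=-\sgn x$. For the maximum, write $u_1^2=\max_\gamma(2\gamma u_1-\gamma^2)$ and exchange the two maximisations. At fixed $\gamma$, the best $(u,v)$ is the unit vector along $(\gamma,2mx)$, which has the required parities. This gives $C(m)$, and convexity fills the interval. Equation~\eqref{gapn} is proved in Appendix~\ref{app:all}.
\end{proof}

Since $\int x^2\ds=1/4$, Jensen's inequality gives $C(m)<1+m^2$, which is the upper bound of \cite{CMM}. The triangle inequality and the choice $\gamma=0$ give $16m/3\pi\le C(m)\le1+16m/3\pi$. The true range therefore grows linearly with $m$, not quadratically. A mode whose frequency decreases away from $k=0$ requires $\tR\le16m/(3\pi|c_g^2|)$.

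We do not claim that \eqref{gapn} is sharp for $m>0$. Its right-hand side is at most $8/\pi^2+4m^2/3$, to be compared with $1+2m^2$ in \cite{CMM}.

\section{Including several modes}\label{sec:many}

When a medium has several light modes, $\tR$ may reflect only their mixing with one another. The relevant object is then $P(\omega,k)=\prod_{j=1}^d(\omega-\omega_j(k))$, whose coefficients remain holomorphic through all such collisions. Let $R_d$ be the radius within which this is so and all $d$ roots obey \eqref{mc}, and set $R_d=1$. Without dissipation the coefficients are real, so \eqref{mc} means $|\Im\omega_j|\le|\Im k|$.

\begin{theorem}[Hermitian representation]\label{thm:many}
Let $P$ be monic of degree $d$ in $\omega$, with coefficients holomorphic in $|k|<1$. All its roots satisfy $|\Im\omega|\le|\Im k|$ if and only if
\begin{equation}
P(\omega,k)=\det\big(\omega-K_0-F_h(k)\big),
\end{equation}
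where $K_0$ and $h(x)$ are Hermitian $d\times d$ matrices and $-\mathbf 1\preceq h(x)\preceq\mathbf 1$.
\end{theorem}

The proof is in Appendix~\ref{app:many}. Determinantal representations are known for spectral curves that are polynomial in $k$ and satisfy a global condition; see \cite{HV}, and \cite{Serantes} for their use in hydrodynamics. Here the curve need not be algebraic, and nothing is assumed outside the disc.

\begin{corollary}
Suppose all $d$ modes are gapless and the largest speed $c_s\ge0$ is non-degenerate. Then the $k^3$ coefficient of the fastest mode obeys the sharp bound
\begin{equation}
\alpha_3R_d^2\ge-\frac2\pi\sin\psi\,(1-\cos\psi). \label{fast}
\end{equation}
\end{corollary}

\begin{proof}
The Hermitian matrix $K_0$ has zero spectrum, so it vanishes. The ratios $\omega_j/k$ are thus the eigenvalues of $h_1+kh_2+k^2h_3+\dots$. Let $e_j$ be orthonormal eigenvectors of $h_1$ with eigenvalues $c_j$, and let $c_1=c_s$. Second-order perturbation theory gives
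\begin{equation}
\alpha_3=e_1^\dagger h_3e_1+\sum_{j\ne1}\frac{|e_j^\dagger h_2e_1|^2}{c_s-c_j}\ge e_1^\dagger h_3e_1 .
\end{equation}
The scalar profile $e_1^\dagger he_1$ lies in $[-1,1]$ and has mean $c_s$. Equations \eqref{eta} and \eqref{bath} now give \eqref{fast}. Equality holds for a diagonal $h$ with first entry $\eta$ and slower constant entries.
\end{proof}

The bound is the same as for an isolated mode, although the fastest branch may have branch points well inside the disc. No number of slower gapless modes can account for a more negative $\alpha_3$.

\section{Conclusions and future directions}

Microcausality of $\omega^2(k)$ in a disc is equivalent to a pointwise constraint on one complex profile. This makes the bounds on the scale of new states optimal, as those on $R$ already were. The change is parametric at small $c_s$, at large gap, and at high order near $c_s=1$. Several questions remain.
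\begin{itemize}
\item Theorem~\ref{thm:dual} determines the region for $(c_s,\ta_{2n})$ at every $n$, but we have evaluated it in closed form only for $n=2$.
\item Our bounds are optimal given the information inside the disc. For $\omega(k)$, the extremal functions are not globally causal but can be approached by causal Green's functions \cite{PS}. We have not addressed the corresponding question for $\omega^2(k)$.
\item The factorisation uses the reality of the frequencies at real momentum. Dissipation and loops lie outside its scope.
\end{itemize}

\appendix

\section{Proof of the factorisation}\label{app:fact}

We prove necessity in Theorem~\ref{thm:fact}. The argument is of Fej\'er--Riesz type, with a factor chosen to have equal moduli at conjugate points of the unit circle. Write $f^*(k)=\overline{f(\bar k)}$. The case $W\equiv0$ is trivial.

Assume first that $W$ is holomorphic on a neighbourhood of the closed disc and has no zeros on the circle. On the real axis \eqref{mc2} says that $W\ge0$, so real zeros have even order. List as $k_1,\dots,k_p$ the zeros in the upper half-disc with their multiplicity, and the real zeros with half their multiplicity. Define
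\begin{equation}
B(k)=\prod_{j=1}^p\frac{k-k_j}{1-\bar k_jk}.
\end{equation}
Then $W/BB^*$ has no zeros in the closed disc and is positive on the real diameter. It equals $\varphi^2$, with $\varphi$ holomorphic and positive on that diameter.

Since $W$ is even and real, the list is invariant under $k_j\to-\bar k_j$. Hence $B(-k)=(-1)^pB^*(k)$. It follows that $BB^*$ is even, and so is $\varphi$. The function $f=i^{p+1}B\varphi$ therefore satisfies
\begin{equation}
ff^*=W,\qquad f(-k)=-f^*(k).
\end{equation}
Write $f=a+ib$, where $a$ and $b$ have real coefficients. These two relations say that $W=a^2+b^2$, with $a$ odd and $b$ even. In particular $b(0)^2=m^2$.

On the circle $|B|=1$ and $|\varphi(k)|=|\varphi(\bar k)|$, so $|f(k)|^2=|f(\bar k)|^2=|W(k)|$. At $k=e^{i\theta}$ we thus have
\begin{equation}
(\Im a)^2+(\Im b)^2=\frac{|f(k)-f(\bar k)|^2}{4}=\frac{2|W|-2\Re W}{4}\le\sin^2\theta .
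\end{equation}
Change the sign of $b$ if necessary, so that $b(0)=m$. Define $u(\cos\theta)=\Im a/\sin\theta$ and $v(\cos\theta)=\Im b/\sin\theta$. Then $u^2+v^2\le1$. The moments $u_n$ and $v_n$ are the Taylor coefficients of $a$ and $b$. Hence $u$ is even, $v$ is odd, $a=F_u$ and $b=m+F_v$.

In general, apply this to the microcausal functions $W(rk)/r^2$, along a sequence $r\uparrow1$ that avoids the moduli of the zeros of $W$. The admissible pairs $(u,v)$ form a closed, bounded and convex subset of $L^2(\sigma)^2$, so a subsequence converges weakly to an admissible pair. For fixed $|k|<1$, $F_u(k)$ and $F_v(k)$ are weakly continuous. Thus \eqref{fact} holds in the limit. \qed

\section{Proofs of the all-order bounds}\label{app:all}

\subsection{Proof of Theorem~\ref{thm:dual}}

The minimum of $\int(w+\epsilon)|g|^2\ds$ at fixed $g_1,\dots,g_{2N-1}$ is $\sum_{ij}\bar g_i(\Gamma_\epsilon^{-1})_{ij}g_j$. This proves the criterion \eqref{gram}. Any majorant gives $Q(h)\le\int w\ds$ for $|h|\le1$, so $M(\lambda)\le\int w\ds$.

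To show that equality is reached, we perturb a maximiser into an extra dimension. This device is familiar from low-rank semidefinite programming \cite{BM}. Let $\vec h$ take values in a real unit ball of any dimension, with no parity condition. By \eqref{vec} and convexity, the even part of $F_{\vec h}\cdot F_{\vec h}$ satisfies \eqref{mc2}. Its value of $\sum\lambda_n\ta_{2n}$ is the sum of $Q$ over the components of $\vec h$. Therefore
\begin{equation}
\sum_\alpha Q(h^\alpha)\le M(\lambda). \label{anydim}
\end{equation}

By Theorem~\ref{thm:fact} and compactness, equality holds for some $h$ as in \eqref{complex}. Put $q=Th$. This polynomial has degree at most $2N-2$, and $q(-x)=\overline{q(x)}$ because $T$ is real and preserves parity. By \eqref{anydim}, $h$ maximises $Q$ over all complex profiles of modulus at most one. The first variation then gives $\Re\int\bar q\,(h'-h)\ds\le0$ for all $|h'|\le1$. Hence $\bar qh=|q|$ almost everywhere, and
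\begin{equation}
M(\lambda)=Q(h)=\int|q|\ds .
\end{equation}
If $M(\lambda)>0$, then $q\not\equiv0$ and $h=q/|q|$.

Now let $g$ be real and bounded. For small $\epsilon$, the profile $(\sqrt{1-\epsilon^2g^2}\,h,\ \epsilon g)$ takes values in the unit ball of $\mathbb C\times\mathbb R=\mathbb R^3$. For it, the left-hand side of \eqref{anydim} equals
\begin{equation}
M(\lambda)+\epsilon^2\Big[Q(g)-\int|q|\,g^2\ds\Big]+O(\epsilon^4).
\end{equation}
The bracket must be non-positive. This extends to all $g\in L^2(\sigma)$ by density and by $Q(g)=Q(\Re g)+Q(\Im g)$. So $|q|$ is a majorant, which proves \eqref{dual}.

Conversely, suppose $h=q/|q|$, $q=Th$ and $|q|$ is a majorant. Then $Q(h)=\int|q|\ds\ge M(\lambda)$, so $h$ is a maximiser. \qed

\subsection{Proof of Theorem~\ref{thm:univ} and of eq.~\eqref{gapn}}

We combine Rogosinski's averaging over roots of unity \cite{Rogosinski} with the conformal map of a parabola onto a disc. That map is also the source of the constant $8/\pi^2$ for uniformly convex functions \cite{Ronning}. For $n\ge2$ and $m\ge0$, define $\Phi$ on the unit disc by
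\begin{equation}
\Phi(k^{2n})=\frac1n\sum_{j=0}^{n-1}W(e^{i\pi j/n}k),\qquad \Phi(\zeta)=m^2+\ta_{2n}\zeta+\dots
\end{equation}
Convexity of $\cN$ gives, with $\theta=\arg k$,
\begin{equation}
\cN(\Phi)\le\frac{|k|^2}n\sum_{j=0}^{n-1}\sin^2\Big(\theta+\frac{\pi j}n\Big)=\frac{|k|^2}2<\frac12 .
\end{equation}
So $\xi=\frac\pi4\sqrt{2\Phi}$ has $|\Im\xi|<\pi/4$, and in this strip $|\tanh\xi|<1$. Since $\tanh^2\xi$ is even in $\xi$, it is a holomorphic map of the $\zeta$-disc into itself.

For $m=0$ this map equals $\frac{\pi^2}8\ta_{2n}\zeta+\dots$, and the Schwarz lemma gives \eqref{univ}. For $m>0$ its value at the origin is $t^2$, with $t=\tanh(\pi m/2\sqrt2)$. The Schwarz--Pick lemma gives
\begin{equation}
2t(1-t^2)\,\frac{\pi|\ta_{2n}|}{4\sqrt2\,m}\le1-t^4 ,
\end{equation}
which is \eqref{gapn}.

The function $\omega=\frac2\pi(k^{-1}-k)\arctan k^n$ has square-summable coefficients. On the circle, $\Im\omega=-\sin\theta\,\sgn(\cos n\theta)$. So $\omega=F_h$ for a real profile with $|h|=1$, and $\omega^2$ is even and microcausal. Its expansion
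\begin{equation}
\omega^2=\frac4{\pi^2}(k^{-2}-2+k^2)\big(k^{2n}+O(k^{4n})\big)
\end{equation}
gives $\ta_{2n}=-8/\pi^2$.

For the largest value at $n=2$, note that $A_+$ increases with $\beta c_s$ on the range $\beta c_s\le4/3\pi$. Its maximum is therefore $64/9\pi^2$.

For large $n$, take $W=F_h^2$ with $h=\sgn U_{n-1}$. This is the profile that maximises the $k^n$ coefficient of $\omega$, and $W$ is even. Write $|\sin\theta|=\sum_{l\in\mathbb Z}s_le^{il\theta}$, where $s_l=s_{-l}=O(l^{-2})$ and $\sum s_l^2=1/2$. On the circle $\Im F_h=|\sin\theta|\sgn(\sin n\theta)$. Multiplying the two Fourier series gives
\begin{equation}
h_j=\frac4\pi\sum_{r\ {\rm odd}}\frac{s_{j-rn}}r=\frac4\pi\,s_{j-n}+O(n^{-2}),
\end{equation}
where $r$ runs over both signs. The error is uniform for $1\le j\le2n-1$, because $|j-rn|\ge|r-1|n/2$ when $r\ne1$. Since $\sum|s_l|<\infty$,
\begin{equation}
\ta_{2n}=\sum_{j=1}^{2n-1}h_jh_{2n-j}=\frac{16}{\pi^2}\sum_{|l|<n}s_l^2+O(n^{-2})=\frac8{\pi^2}+O(n^{-2}).
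\end{equation}
Together with \eqref{univ}, this proves the last claim. \qed

\section{Proof of the Hermitian representation}\label{app:many}

Let $K=K_0+F_h$. If $Ke=\omega e$ with $|e|=1$, then $\omega=e^\dagger Ke$. Lemma~\ref{lem}, applied to the profile $e^\dagger he$, gives $|\Im\omega|\le|\Im k|$. This proves sufficiency.

For necessity we use two standard facts, transferred from the disc to the upper half-disc $D_+$ by a conformal map.
\begin{enumerate}
\item[(i)] (Wiener--Masani \cite{WM}.) Let $X$ be a bounded matrix function on the boundary, positive definite almost everywhere, with $\log\det X$ integrable for harmonic measure. Then $X=G^\dagger G$ almost everywhere, where $G$ is bounded and holomorphic inside and $\det G$ is an outer function.
\item[(ii)] (Smirnov; see \cite{Duren}.) If the quotient of a bounded holomorphic function by a bounded outer function has bounded boundary values, then it is bounded inside.
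\end{enumerate}
The idea of replacing a condition on eigenvalues by a condition on norms, through a holomorphic similarity, goes back to spectral interpolation theory \cite{BFT}.

We first make two reductions. Factor $P$ into monic irreducible polynomials over the field of meromorphic functions on the disc. The coefficients of each factor are locally bounded, hence holomorphic. By taking direct sums, we may thus assume that the discriminant of $P$ is not identically zero. Next, it suffices to treat $r^{-d}P(r\omega,rk)$ for $r<1$. Indeed, $\|K_0\|$ is the largest modulus of a root at $k=0$, so one can let $r\uparrow1$ by weak compactness, as in Appendix~\ref{app:fact}. We therefore assume that $P$ is holomorphic on a neighbourhood of the closed disc.

Let $A(k)$ be the matrix of multiplication by $\omega$ modulo $P$, in the basis $1,\omega,\dots,\omega^{d-1}$. It is holomorphic and has characteristic polynomial $P$. The Vandermonde matrix $V_{jl}=\omega_j^{l-1}$ satisfies $VA=\operatorname{diag}(\omega_j)V$.

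The matrix $X=V^\dagger V$ does not depend on the ordering of the roots, and it is continuous on $\partial D_+$. Its determinant is the modulus of the discriminant. The latter is a non-zero bounded holomorphic function, so $\log\det X$ is integrable. Take $G$ from (i), and define
\begin{equation}
K=GAG^{-1}\quad\text{on }D_+ .
\end{equation}
Almost everywhere on $\partial D_+$ the matrix $GV^{-1}$ is unitary, so $K$ is unitarily equivalent to $\operatorname{diag}(\omega_j)$ there. In particular its boundary values are bounded, and by (ii) $K$ is bounded in $D_+$.

For each unit vector $e$, the functions $\Im k\pm\Im(e^\dagger Ke)$ are bounded and harmonic, with non-negative boundary values. Hence
\begin{equation}
|\Im(e^\dagger Ke)|\le\Im k\quad\text{in }D_+ .
\end{equation}
These imaginary parts tend to zero on the real diameter. By Schwarz reflection and polarisation, $K$ extends to the whole disc with $K(\bar k)=K(k)^\dagger$, and $\det(\omega-K)=P$ there by analytic continuation.

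Write $K=\sum_{n\ge0}K_nk^n$, with each $K_n$ Hermitian. Apply Lemma~\ref{lem} to $e^\dagger(K-K_0)e$ for a countable dense set of unit vectors $e$. This shows that $h=\sum_{n\ge1}K_nU_{n-1}$ converges in $L^2(\sigma)$ and satisfies $-\mathbf 1\preceq h\preceq\mathbf 1$ almost everywhere. Thus $K=K_0+F_h$. \qed

\end{document}
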